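\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CK}{{\mathcal C}{\mathcal K}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\SH}{{\mathcal S}{\mathcal H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\MGL}{{\operatorname{MGL}}}
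\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gy}{\operatorname{gy}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\lser}{\langle\ell\rangle}

\begin{document}
\title[Connective $K$-theory and cobordism]{Connective algebraic $K$-theory and algebraic cobordism in all bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Levine proved that, in characteristic zero, the $(2*,*)$ part of connective algebraic $K$-theory $\CK$ is obtained from algebraic cobordism by imposing the formal group law $u+v-\beta uv$. We find all the bidegrees in which this comparison holds, over any field and with integer coefficients. The map
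\[
(\MGL^{*,*}(X)\otimes_\L\Z[\beta])^{a,q}\to \CK^{a,q}(X)
\]
is an isomorphism for all smooth $X$ if and only if $a\ge 2q$ or $q\le 3$. It is injective for all smooth $X$ if and only if $a\ge 2q$ or $q\le 4$. The same is true with supports. As an application, we show that the $\L$-module $\MGL^{*,*}(X)$ may need generators of arbitrarily negative cohomological degree, in contrast with Quillen's theorem on complex cobordism.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
The Conner-Floyd theorem recovers the periodic $K$-theory of a finite complex $X$ from its complex cobordism by a change of coefficients. For connective $K$-theory this is false in general. It does follow from Wilson's splitting theorem \cite{Wilson} that $MU^*(X)\otimes_{MU^*}ku^*\to ku^*(X)$ is bijective in degrees at most 6.

Over a field $k$, the role of $ku$ is played by the effective cover $\CK:=f_0\sK$ of the algebraic $K$-theory spectrum. Its orientation gives a map of ring spectra $\theta:\MGL\to\CK$. For a closed subset $X$ of a smooth $k$-scheme $M$, we thus have comparison maps
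\[
\theta^{a,q}:(\MGL_X^{*,*}(M)\otimes_\L\Z[\beta])^{a,q}\to \CK_X^{a,q}(M),
\]
where $\L$ is the Lazard ring. In characteristic zero, Levine \cite{LevineComp} has identified $\MGL_X^{2*,*}(M)$ with the algebraic cobordism $\Omega_{\dim M-*}(X)$. The main theorem of Dai and Levine \cite[theorem 6.3]{DL} is therefore the statement that $\theta^{2q,q}$ is an isomorphism in characteristic zero.

Their theorem was extended to effective covers of Landweber exact theories by Levine \cite{LevineExact}, and to quotients of $\MGL$ by Levine and Tripathi \cite{LT}, in both cases on the line $a=2q$. On that line, the statement about $\MGL$ is a formal consequence of the Hopkins-Morel isomorphism, now known over all fields by work of Hoyois \cite{Hoyois} and Bachmann-Hopkins \cite{BH}. After inverting $\beta$, the comparison holds in all bidegrees by Panin-Pimenov-R\"ondigs \cite{PPR}.

Here we settle the connective case in every bidegree. Our main result (theorem~\ref{thm:Main}) is that, for any field $k$,
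\begin{align*}
\theta^{a,q}\text{ is bijective for all }(M,X)&\iff a\ge 2q\text{ or }q\le3,\\
\theta^{a,q}\text{ is injective for all }(M,X)&\iff a\ge 2q\text{ or }q\le4.
\end{align*}
The bound $q\le 3$ corresponds to Wilson's bound. Topology also suggests an isomorphism for $a\le 6$ in every weight, and this turns out to be false: in weight 4, surjectivity fails in each degree $a<8$, however negative.

For the positive half, we prove a structure theorem for the $\L$-modules $\MGL^{2*-c,*}(M)$ (theorem~\ref{thm:Structure}). For $c=0$ and in characteristic zero this is due to Sechin \cite{Sechin}, using Vishik's symmetric operations \cite{VishikSym, VishikLazard}, and the algebra in \S\ref{sec:Ideals} follows their method. We reach $c>0$ through the homotopy coniveau tower. One expects that the positive half could also be derived, as in topology, from the homology of the motivic Wilson spaces computed by Bachmann and Hopkins. We use that computation, and the preprint \cite{BH} in general, only for the $p$-primary part of the positive half in characteristic $p$.

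The counterexamples begin with a familiar class on $(B\mu_\ell)^3$, whose failure to lift to cobordism is detected by a Milnor operation. We move this class to a highly connected motivic space and show that the obstruction survives repeated looping, well past the point where it dies in topology. Gabber's rigidity theorems then allow us to replace the loop space by a smooth affine scheme.

We write $\Sm/k$ for the category of smooth quasi-projective $k$-schemes, and $\sH(k)$, $\SH_{S^1}(k)$, $\SH(k)$ for the unstable, $S^1$-stable and $T$-stable motivic homotopy theories, regarded as $\infty$-categories; here $T=\A^1/(\A^1\setminus0)$. The effective covers and slices are $f_n$ and $s_n$. Connectivity of motivic spectra refers to the homotopy $t$-structure. The cohomology of a pointed space is reduced, and we call $q$ the \emph{weight} of a class of bidegree $(a,q)$. The ring $\L=\L^*$ is graded in non-positive degrees, and $\deg\beta=-1$. We fix polynomial generators $x_i\in\L^{-i}$ such that $\L\to\Z[\beta]$ sends $x_1$ to $\beta$ and has kernel $J=(x_2,x_3,\ldots)$. Finally, $\ell$ is a prime, $\Lambda:=\L\otimes\Z_{(\ell)}$, $[n](t)$ is the $n$-series of the universal group law $+_F$, and $\lser:=[\ell](t)/t$.

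\section{Cobordism and connective $K$-theory}

We recall the Hopkins-Morel isomorphism, together with the consequences drawn from it by Spitzweck \cite[\S4]{Spitzweck}. It is proved in \cite[theorem 7.12, \S8]{Hoyois} after inverting the exponential characteristic, and in \cite[theorems 7.2, 7.3, 7.6]{BH} in general.

\begin{thm}\label{thm:HM} Over any field $k$ we have $\MGL/(x_1,x_2,\ldots)\cong H\Z$. The spectrum $f_n\MGL$ is $n$-connective, and $s_n\MGL\cong\Sigma^{2n,n}H\Z\otimes\L^{-n}$, compatibly with the map $\L^*\to\MGL^{2*,*}(k)$. In particular this map is an isomorphism, and $\MGL_X^{a,q}(M)=0$ for $a>2q$, $M\in\Sm/k$ and $X\subset M$ closed.
\end{thm}

\begin{lem}\label{lem:Quot} The map $\theta$ factors through an isomorphism $\MGL/(x_2,x_3,\ldots)\cong\CK$.
\end{lem}

\begin{proof} We may assume that $k$ is a prime field. Spitzweck \cite[\S5]{Spitzweck} constructs the factorization and shows, given theorem~\ref{thm:HM}, that it is an isomorphism on slices. Its cone $C$ is effective, so $C=f_nC$ for all $n$. On both source and target, $f_n$ is the $\Sigma^{2n,n}$-suspension for $n\ge0$. Both spectra are connective (for $\CK$, see \cite[corollary 2.6]{DL}). Thus $C$ is $n$-connective for all $n$, and $C=0$.
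\end{proof}

For $X\in\Sm/k$, let $A_c(X):=\bigoplus_q\MGL^{2q-c,q}(X)$. This is an $\L$-module, graded by weight, and it vanishes for $c<0$.

\begin{prop}\label{prop:SS} For each $q$ there is a first quadrant spectral sequence
\[
E^2_{j,c}=\Tor^\L_j(A_c(X),\Z[\beta])^q\Longrightarrow\CK^{2q-c-j,q}(X),
\]
whose edge map on the column $j=0$ is $\theta^{2q-c,q}$.
\end{prop}

\begin{proof} Each $\MGL/x_i$ has a two-step filtration with layers $\MGL$ and $\Sigma^{2i+1,i}\MGL$. Give the smash product over $\MGL$ of these modules, $i\ge2$, the product filtration. The $E^1$-term of the resulting spectral sequence is the Koszul complex of $x_2,x_3,\ldots$ on $A_c(X)$, and lemma~\ref{lem:Quot} identifies the abutment and the edge map.
\end{proof}

We will often use the lens spaces $L_n:=(\A^n\setminus0)/\mu_\ell$. As $L_n$ is the complement of the zero section in $\sO_{\P^{n-1}}(-\ell)$, there is a cofiber sequence
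\begin{equation}\label{eqn:Cofib}
L_{n+}\to\P^{n-1}_+\to\Th(\sO(-\ell)).
\end{equation}
Put $t=c_1(\sO(-1))$. For an oriented theory $\sE$ and a pointed space $Y$, we obtain the exact Gysin sequence
\begin{multline}\label{eqn:Gysin}
\sE^{*,*}(Y)[t]/t^n\xrightarrow{[\ell](t)}\sE^{*,*}(Y)[t]/t^n\to\sE^{*,*}(Y\wedge L_{n+})\\
\xrightarrow{\gy}\sE^{*-1,*-1}(Y)[t]/t^n\xrightarrow{[\ell](t)}\cdots,
\end{multline}
in which all maps commute with $t$. We write $\res$ for the constant term of $\gy$. It is given by restricting to $L_1=\A^1\setminus0$ and taking the component along $\G_m$. Hence $\res$ is defined for every spectrum $\sE$, and commutes up to sign with all stable operations.

\section{Power operations}

Let $\sum_\alpha b^\alpha s_\alpha$ be the total Landweber-Novikov operation, indexed by the monomials $b^\alpha$ in variables $b_1,b_2,\ldots$. It is stable and multiplicative, and sends the first Chern class $y$ of a line bundle to $y(1+\sum_ib_iy^i)$. Define a unit $e=(\ell-1)!\,t^{\ell-1}+\cdots$ of $\Lambda((t))$ and elements $\kappa_i\in\Lambda((t))$ by
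\[
\prod_{i=1}^{\ell-1}\bigl(y+_F[i](t)\bigr)=e\cdot\Bigl(1+\sum_{i\ge1}\kappa_iy^i\Bigr).
\]
Let $Y$ be a compact pointed motivic space and let $A=\MGL^{2*,*}(Y)_{(\ell)}$. For $x\in A^q$, set
\[
\St(x):=e^q\sum_\alpha\kappa^\alpha s_\alpha(x)\in A((t)).
\]
The sum is finite because $Y$ is compact. The operation $\St$ is additive and multiplicative, and it multiplies weights by $\ell$ if $t$ is given weight one.

When $\ell$ is the characteristic of $k$, we will need the following result.

\begin{thm}[\hbox{\cite[\S7]{BH}}]\label{thm:Wilson} Let $\sW_q:=\Omega^\infty\Sigma^{2q,q}\MGL\in\sH(k)$, $q\in\Z$. Then $\MGL\wedge\sW_{q+}$ is a sum of modules $\Sigma^{2i,i}\MGL$, and the canonical map from the Ravenel-Wilson Hopf ring \cite{RW} to $\MGL_{2*,*}(\sW_*)$ is an isomorphism.
\end{thm}

That Hopf ring is generated by the points $[\lambda]$, $\lambda\in\L$, and by the image of the homology of $\P^\infty$. Thus $\MGL_{2*,*}(\sW_q)$ is spanned by classes coming from products of projective spaces.

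The next result is a form of Quillen's relation \cite{Quillen}, and the first part of the proof adapts his argument. For smooth schemes in characteristic zero it is due to Vishik \cite[theorem 7.1]{VishikSym}. We need no naturality of $\Phi$.

\begin{prop}\label{prop:Quillen} Suppose that $k$ has characteristic $\ell$ or contains a primitive $\ell$th root of unity. For each $x\in A^q$ there is an element $\Phi=\sum_{i\ge0}\Phi_it^{-i}$ of $A[t^{-1}]$, with $\Phi_i\in A^{\ell q+i}$, such that
\[
\St(x)\equiv x^\ell+\lser\Phi\mod tA[[t]].
\]
\end{prop}

\begin{proof} Since $m^\ell\equiv m$ mod $\ell$ and $\ell\equiv\lser$ mod $t$, we may multiply $x$ by an integer $m$ prime to $\ell$ and assume that $x$ is an integral class.

Suppose first that $k$ contains a primitive $\ell$th root of unity. Write $x$ as the pull-back of the Thom class by a map $f:Y\wedge T^N\to\Th(V)$, where $V$ is a bundle of rank $N+q$ on a Grassmannian. Let $r=N(\ell-1)$, let $B=L_{r+1}$, and let $\pi:\A^{r+1}\setminus0\to B$ be the quotient map, which is finite \'etale. We have $\pi_*\sO=\bigoplus_{i=0}^{\ell-1}\sO(-i)$.

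Base change followed by the norm along $\pi$ \cite[\S\S3, 4]{Norms} is a symmetric monoidal functor $\sN$ from pointed spaces over $k$ to pointed spaces over $B$. It extends Weil restriction, and sends the Thom space of a bundle to the Thom space of its Weil restriction. The unit of Weil restriction gives a natural monoidal diagonal $Y_B\to\sN(Y)$. Pull back the Thom class by
\[
Y_B\wedge\Th((\pi_*\sO)^N)\to\sN(Y\wedge T^N)\xrightarrow{\sN(f)}\sN(\Th(V)).
\]
By the Thom isomorphism this gives a class $\Pi\in\MGL^{2\ell q,\ell q}(Y\wedge B_+)$. Over the point $1\in L_1\subset B$ the cover $\pi$ splits, so $\Pi$ restricts there to $x^\ell$.

Now restrict along the diagonal $T^N\to\Th((\pi_*\sO)^N)$. This multiplies $\Pi$ by the Euler class $e^N$. By naturality of the diagonal, the result is also $f^*$ of the product of the Thom class of $V$ with the Euler class of $\bigoplus_{i=1}^{\ell-1}V(-i)$. By the splitting principle, the latter is the image of $e^N\St(x)$, which lies in $A[[t]]$. Thus the element
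\[
z:=e^N(\St(x)-x^\ell)\in A[t]/t^{r+1}
\]
pulls back to a unit multiple of $t^r\xi$ on $Y\wedge B_+$, where $\xi:=\Pi-x^\ell$.

By \eqref{eqn:Gysin} we have $0=\gy(t^r\xi)=t^r\res(\xi)$, so $\res(\xi)=0$. As $\xi$ also vanishes at the point $1$, its restriction along $i:L_1\to B$ is zero. Therefore $t^r\xi=i_*i^*\xi=0$. Using \eqref{eqn:Gysin} again, $z$ is divisible by $[\ell](t)$ modulo $t^{r+1}$. Dividing by $e^N$ gives the assertion.

Suppose now that $k$ has characteristic $\ell$. View $x$ as a map $Y\to\sW_q$. By theorem~\ref{thm:Wilson} and compactness, there is a finite disjoint union $P$ of products of projective spaces, and a map $g:P\to\sW_q$, such that $\MGL\wedge Y\to\MGL\wedge\sW_{q+}$ factors $\MGL$-linearly through $\MGL\wedge g_+$. This gives a $\Lambda$-linear map $\MGL^{2*,*}(P)_{(\ell)}\to A$ which sends $g^*\zeta$ to $x^*\zeta$ for every reduced class $\zeta$ on $\sW_q$. In particular it sends $s_\alpha(g)$ to $s_\alpha(x)$ and $g^\ell$ to $x^\ell$. The ring $\MGL^{2*,*}(P)$ and its Landweber-Novikov operations are the same as over $\mathbb C$. Hence the assertion holds for $g$, and therefore for $x$.
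\end{proof}

Taking $Y=S^0$ and $k=\mathbb C$, we may write, for each homogeneous $\mu\in\Lambda$,
\begin{equation}\label{eqn:StL}
\St(\mu)=\lser\mu'+\mu'',\qquad\mu'\in\Lambda((t)),\quad\mu''\in\Lambda[[t]].
\end{equation}

\section{Ideals in the Lazard ring}\label{sec:Ideals}

Let $v_n\in\Lambda$ be the coefficient of $t^{\ell^n}$ in $[\ell](t)$, so $v_0=\ell$. Set
\[
I_n:=(v_0,\ldots,v_{n-1}),\qquad\nu_n:=(\ell^n-1)/(\ell-1).
\]
The ring $\Lambda/I_n$ is a domain, over which $\lser$ has lowest term $v_nt^{\ell^n-1}$. By Landweber \cite{Landweber}, $I_n$ is invariant under the $s_\alpha$, we have $s_\alpha(v_n)\in I_n$ for $\alpha\ne0$, and an invariant graded ideal strictly containing $I_n$ contains a power of $v_n$.

\begin{definition} A graded $\Lambda$-module is \emph{admissible} if it is the union of a continuous well-ordered chain of submodules, starting from $0$, in which each layer is isomorphic to some $\Lambda/I_n$, $0\le n<\infty$, with generator in weight at least $\nu_n$.
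\end{definition}

\begin{lem}\label{lem:Tor} If $N$ is admissible and $j\ge1$, then $\Tor_j^\L(N,\Z[\beta])$ vanishes in weights less than $j+3$.
\end{lem}

\begin{proof} We may take $N=\Lambda/I_n$, with generator in weight $\ge\nu_n$, and use its Koszul resolution. In $\Z[\beta]$, the element $v_1$ maps to $\pm\beta^{\ell-1}$ and $v_i$ maps to zero for $i\ge2$. So $\Tor_j$ vanishes for $n\le2$. For $n>2$ it is a sum of copies of $\F_\ell[\beta]/\beta^{\ell-1}$, indexed by the $j$-element subsets $S$ of $\{2,\ldots,n-1\}$. The copy indexed by $S$ lies in weights at least
\[
\nu_n-\sum_{i\in S}(\ell^i-1)-(\ell-2)\ge(1+\ell)+j-(\ell-2)=j+3.\qedhere
\]
\end{proof}

For the rest of this section we fix $s\ge1$, and give an element of $\Lambda^{q-s}$ the weight $q$. By \eqref{eqn:StL}, for homogeneous $\lambda\in\Lambda$ there is an element $\phi(\lambda)=\sum_{i\ge0}\phi_i(\lambda)t^{-i}$ of $\Lambda[t^{-1}]$ with
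\begin{equation}\label{eqn:phi}
e^s\St(\lambda)\equiv\lser\phi(\lambda)\mod t\Lambda[[t]].
\end{equation}
It is unique, since $\Lambda$ is torsion free. Thus $\phi_i$ is $\Z_{(\ell)}$-linear, and it sends weight $q$ to weight $\ell q+i$. We call a graded ideal \emph{stable} if it is preserved by all the $s_\alpha$ and $\phi_i$.

\begin{prop}\label{prop:Ideals} If $\fb\subset\fz$ are stable ideals, then $\fz/\fb$ is admissible.
\end{prop}

\begin{proof} Assume $\fb\ne\fz$. By transfinite induction, it suffices to find $g\in\fz$ and $n$ such that $\fb+\Lambda g$ is stable, $(\fb:g)=I_n$, and $g$ has weight $\ge\nu_n$.

Call a homogeneous $g\in\fz\setminus\fb$ \emph{primitive} if all $\phi_i(g)$, and all $s_\alpha(g)$ with $\alpha\ne0$, lie in $\fb$. Let $[-]_{\le0}$ denote the part of a Laurent series in non-positive powers of $t$. Multiplying \eqref{eqn:StL} by \eqref{eqn:phi} gives
\[
\phi(\mu g)=[\mu'e^s\St(g)+\mu''\phi(g)]_{\le0}.
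\]
For $g$ primitive of weight $q$, we have $e^s\St(g)\equiv e^qg$ mod $\fb$, and so
\begin{equation}\label{eqn:Cartan}
s_\alpha(\mu g)\equiv s_\alpha(\mu)g,\qquad\phi(\mu g)\equiv[e^q\mu']_{\le0}\,g\mod\fb.
\end{equation}
Thus $\fb+\Lambda g$ is stable and $(\fb:g)$ is invariant.

Let $q$ be the largest weight in which $\fz/\fb$ is non-zero, and take $g\in\fz$ of weight $q$. Then $s_\alpha(g)\in\fb$ for $\alpha\ne0$, and $\phi_i(g)\in\fb$ for $i>i_0:=(1-\ell)q$. If $q\le0$, the coefficient of $t^{-i_0}$ in \eqref{eqn:phi} shows that a unit multiple of $g$ is congruent to $\ell\phi_{i_0}(g)$ modulo $\fb$. The non-zero finitely generated $\Z_{(\ell)}$-module $(\fz/\fb)^q$ would then be $\ell$-divisible, which is impossible. Hence $q\ge1$, and there is a primitive element of positive weight.

Now let $g$ be primitive of weight $q\ge\max(1,\nu_n)$, and suppose that $(\fb:g)$ strictly contains $I_n$. Let $r\ge1$ be minimal with $v_n^rg\in\fb$, and put $g'=v_n^{r-1}g$. Then $I_{n+1}g'\subset\fb$, and $s_\alpha(g')\in\fb$ for $\alpha\ne0$. We claim that $g'$ is primitive of weight $\ge\nu_{n+1}$. This is clear for $n=0$.

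For $n\ge1$, put $d=\ell^n-1=(\ell-1)\nu_n$, and take $\mu=v_n^m$ with $m\ge1$. Modulo $I_n$ we have $\St(\mu)=e^{-md}v_n^m$, whose lowest term has negative exponent. By \eqref{eqn:StL}, the lowest term of $e^q\mu'$ modulo $I_n$ is a unit multiple of
\[
v_n^{m-1}\,t^{(\ell-1)(q-md-\nu_n)}.
\]
Take $m=r$. If this exponent were $\le0$, then \eqref{eqn:Cartan} and the stability of $\fb$ would give $g'\in\fb$. So $q-rd>\nu_n$, and $g'$ has weight $q-rd+d\ge\nu_n+\ell^n=\nu_{n+1}$. If $r=1$ then $g'=g$. If $r>1$, the exponent for $m=r-1$ is also positive, so $\phi(g')\equiv0$ mod $\fb$. This proves the claim.

Start with $n=0$ and apply the claim repeatedly. All weights are at most $s$, so the process stops, and it stops at an element $g$ with $(\fb:g)=I_n$.
\end{proof}

\section{The comparison map in low weights}

\begin{thm}\label{thm:Structure} Let $k$ be an infinite perfect field which has characteristic $\ell$ or contains a primitive $\ell$th root of unity. Then $A_c(X)_{(\ell)}$ is admissible for all $X\in\Sm/k$ and all $c\ge0$.
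\end{thm}

\begin{proof} We use the homotopy coniveau tower. For a pointed motivic space $U$, let
\[
U^{(s)}(X,n):=\hocolim_W\Map_\bullet\bigl(X\times\Delta^n/(X\times\Delta^n\setminus W),U\bigr),
\]
where $W$ runs over the closed subsets of $X\times\Delta^n$ meeting each face in codimension $\ge s$. Let $U^{(s)}(X)$ be the realization of this simplicial space. It is functorial in $U$ and commutes with filtered colimits. For $\sE\in\SH(k)$, define $\sE^{(s)}(X)$ in the same way, using mapping spectra. By \cite[theorems 7.1.1, 9.0.3]{LevineHC}, the tower $\sE^{(s)}(X)$, $s\ge0$, is naturally equivalent to the tower $(f_s\sE)(X)$.

Let $\sE_q=\Sigma^{2q,q}\MGL_{(\ell)}$ and $U_q=\Omega^\infty\sE_q$. The spectra $\sE_q^{(s)}(X,n)$ are connective by theorem~\ref{thm:HM}, so
\[
D^s:=\bigoplus_q\pi_c(f_s\sE_q)(X)=\bigoplus_q\pi_cU_q^{(s)}(X).
\]
We have $D^0=A_c(X)_{(\ell)}$, and $D^s=0$ for $s>\dim X+c$.

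The quotients $X\times\Delta^n/(X\times\Delta^n\setminus W)$ are stably $s$-effective, so $\sE_q^{(s)}(X,n)=(f_s\sE_q)^{(s)}(X,n)$. This maps to $(s_s\sE_q)^{(s)}(X,n)$, which by theorem~\ref{thm:HM} is the discrete group $z^s(X,n)\otimes\Lambda^{q-s}$; here $z^s(X,*)$ is Bloch's cycle complex. We thus have a simplicial map
\[
\cyc:U_q^{(s)}(X,*)\to z^s(X,*)\otimes\Lambda^{q-s}
\]
which realizes $f_s\sE_q\to s_s\sE_q$. It has the following description. At a codimension $s$ generic point $\xi$ of $W$, purity identifies the $(2*,*)$ part of $\MGL_{(\ell)}$-cohomology with supports with $\Lambda\sigma$, where $\sigma$ is the suspension class of $T^s$. If a class restricts to $\lambda\sigma$ at $\xi$, then $\lambda$ is the coefficient of $\xi$ in its cycle.

Put $V=\operatorname{CH}^s(X,c)_{(\ell)}$. Let $Z\subset V\otimes\Lambda$ be the image of $D^s$ under $\cyc$, and let $B\subset Z$ be the image of the kernel of $D^s\to D^0$. The images of the $D^s$ form a finite filtration of $D^0$ with $s$th layer $Z/B$. It suffices to show that $Z/B$ is admissible, with $V$ placed in weight $s$. For $s=0$ it is zero if $c>0$, and is free on the components of $X$ if $c=0$. We therefore assume $s\ge1$.

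We claim that $Z$ and $B$ are preserved by $1\otimes\phi_i$. Take $z\in\pi_cU_q^{(s)}(X)$. There is a compact pointed space $U$ and a map $\iota:U\to U_q$ such that $z=\iota_*z'$ for some $z'\in\pi_cU^{(s)}(X)$. If $z$ dies in $D^0$, we may assume that $z'$ dies in $\pi_cU^{(0)}(X)$. Proposition~\ref{prop:Quillen}, applied to $\iota$, gives a pointed map $\Phi_i:U\to U_{\ell q+i}$.

A point of $U^{(s)}(X,n)$ and a point $\xi$ as above determine a $\Lambda$-linear map
\[
\MGL^{2*,*}(U)_{(\ell)}\to\Lambda\sigma,
\]
compatible with products and with the $s_\alpha$. If it sends $\iota$ to $\lambda\sigma$, then it sends $\St(\iota)$ to $e^s\St(\lambda)\sigma$. It sends $\iota^\ell$ to zero, because $\sigma^2=0$. By the uniqueness in \eqref{eqn:phi}, it sends $\Phi_i$ to $\phi_i(\lambda)\sigma$. Since the target of $\cyc$ is discrete in each degree, this gives an equality of simplicial maps
\[
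\cyc\circ\,\Phi_{i*}=(1\otimes\phi_i)\circ\cyc\circ\,\iota_*.
\]
Thus $(1\otimes\phi_i)\cyc(z)=\cyc(\Phi_{i*}z')$, and $\Phi_{i*}z'$ dies in $D^0$ if $z$ does. This proves the claim. The same argument, with $s_\alpha(\iota)$ in place of $\Phi_i$, shows that $1\otimes s_\alpha$ preserves $Z$ and $B$.

Choose a continuous well-ordered filtration $(V_\gamma)$ of $V$ with cyclic layers. Each $(V_{\gamma+1}/V_\gamma)\otimes\Lambda$ is a quotient of $\Lambda$. Let $\fz_\gamma$ and $\fb_\gamma$ be the inverse images in $\Lambda$ of the images of $Z\cap(V_{\gamma+1}\otimes\Lambda)$ and $B\cap(V_{\gamma+1}\otimes\Lambda)$. These ideals are stable, and the induced filtration of $Z/B$ has layers $\fz_\gamma/\fb_\gamma$. We conclude by proposition~\ref{prop:Ideals}.
\end{proof}

\begin{thm}\label{thm:Positive} Let $k$ be any field, $M\in\Sm/k$, and $X\subset M$ a closed subset. Then $\theta^{a,q}$ is an isomorphism if $a\ge2q$ or $q\le3$, and is injective if $q=4$.
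\end{thm}

\begin{proof} We first remove the supports, using the quadrics of Asok-Doran-Fasel \cite{ADF}. By Jouanolou's trick we may assume that $M$ is affine, with $X$ defined by $f_1,\ldots,f_r$. Let $M'\subset M\times\A^{r+1}$ be given by $\sum_if_iy_i=z(1-z)$. This is smooth over $M$, and we point it by the section $y=0$, $z=0$. Its suspension spectrum in $\SH(M)$ restricts to $0$ on $M\setminus X$ and to the unit on $X$. By the localization theorem it is $\Sigma^\infty_TM/(M\setminus X)$. Thus the latter is a summand of $\Sigma^\infty_TM'_+$ in $\SH(k)$, and we may assume $X=M$.

It suffices to argue after localizing at each prime $\ell$. As $k$ is a filtered colimit of smooth algebras over its prime field, we may assume by continuity that $k$ is a prime field. For a finite extension of $k$, restriction followed by transfer is multiplication by the degree in any oriented theory. So we may pass to a union of extensions of degree prime to $\ell$, and assume that $k$ is as in theorem~\ref{thm:Structure}.

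Now consider the spectral sequence of proposition~\ref{prop:SS}. It lies in the first quadrant, which settles the case $a\ge2q$. By theorem~\ref{thm:Structure} and lemma~\ref{lem:Tor}, it is concentrated in the column $j=0$ if $q\le3$, and in the columns $j=0,1$ if $q=4$.
\end{proof}

\begin{cor} 1. For $q\ge4$, the kernel of $\theta^{a,q}$ is killed by $\beta^{q-4}$, and the cokernel by $\beta^{q-3}$.\\
2. For $X\in\Sm/k$ and $c\ge2$, we have $K_c(X)\cong(\MGL^{*,*}(X)\otimes_\L\Z[\beta])^{4-c,2}$.
\end{cor}

\begin{proof} The first part holds because $\beta$ lowers the weight by one. For the second, $\CK^{4-c,2}(X)=\pi_c(f_2\sK)(X)$, and $(s_0\sK)(X)$ and $(s_1\sK)(X)$ have no homotopy in degrees $\ge2$.
\end{proof}

\section{Loop spaces and rigidity}

In this section $k$ is algebraically closed and $\ell\ge5$ is invertible in $k$. We write $H=H\Z/\ell$, and $\partial_\ell:\sE/\ell\to\Sigma^{1,0}\sE$ for the Bockstein.

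We recall some facts from \cite{VoevPower, HKO}. The Milnor operations $Q_i$ are stable derivations of bidegree $(2\ell^i-1,\ell^i-1)$. Let $u\in H^{1,1}(L_n)$ be the unique class with $\gy(u)=1$, and let $v=Q_0u$. The classes $v^i$ and $uv^i$, $0\le i<n$, split $H\wedge L_{n+}$ as a sum of suspensions of $H$. We have $v^n=0$, $Q_iu=\pm v^{\ell^i}$ and $Q_iv=0$.

We will also use the Beilinson-Lichtenbaum theorem \cite{VoevBK}: on smooth schemes, $H^{a,q}\to H^a_{\text{\'et}}(-,\mu_\ell^{\otimes q})$ is bijective for $a\le q$ and injective for $a=q+1$. In particular, $H^{a,q}$ vanishes for $a<0$.

\begin{lem}\label{lem:Odd} We have $H^{2i+1,i}(\MGL)=0$ for all $i$, and $H^{2i+1,i}(\CK)=0$ for $i\le\ell^2-2$.
\end{lem}

\begin{proof} The first statement holds because $H\wedge\MGL=H[b_1,b_2,\ldots]$ is a sum of modules $\Sigma^{2n,n}H$. For the second, lemma~\ref{lem:Quot} allows us to replace $\CK$ by $\sE=\MGL/(x_2,\ldots,x_{\ell^2-2})$, since the cone of $\sE\to\CK$ is $(\ell^2-1)$-effective.

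Let $h:\L\to\F_\ell[b_1,b_2,\ldots]$ be the Hurewicz map. For $i\le\ell^2-2$, $i\ne\ell-1$, the element $h(x_i)$ is a unit multiple of $b_i$ modulo decomposables. Also $h(v_1)=0$, and modulo $(x_2,\ldots,x_{\ell-2})$ the element $v_1$ is the sum of $\pm x_1^{\ell-1}$ and a unit multiple of $x_{\ell-1}$. So $h(x_{\ell-1})$ is a unit multiple of $b_1^{\ell-1}$ modulo $h(x_2),\ldots,h(x_{\ell-2})$. It follows that $h(x_2),\ldots,h(x_{\ell^2-2})$ is a regular sequence. Hence $H\wedge\sE$ is again a sum of modules $\Sigma^{2n,n}H$.
\end{proof}

Consider the triangle
\[
\Sigma^{2,1}\CK\xrightarrow{\beta}\CK\to H\Z\xrightarrow{\delta}\Sigma^{3,1}\CK.
\]
By the lemma, $Q_1$ vanishes on $\CK$. We may therefore choose $\rho:\CK\to\Sigma^{2\ell-4,\ell-2}H$ such that $\rho\delta$ is reduction mod $\ell$ followed by $Q_1$. Set
\[
m:=\ell^2+\ell+1,\qquad\psi:=Q_2\rho:\CK\to\Sigma^{2m-7,m-4}H.
\]
The lemma also gives
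\begin{equation}\label{eqn:Vanish}
\psi\theta=0,\qquad Q_1\rho=0.
\end{equation}
Thus $\psi$ is an obstruction to lifting to $\MGL$.

Take $n=\ell^2+1$. Let $L_n'\subset L_n$ be the open subset where the first $\ell$ coordinates do not all vanish. It is a vector bundle over $L_\ell$, and its complement is smooth of codimension $\ell$. Choose a base point in $L_2$, and define the compact motivic space
\[
Y:=L_2\wedge\bigl((L_n\times L_n)/(L_n'\times L_n')\bigr).
\]

\begin{lem}\label{lem:Y} 1. $Y$ is $\A^1$-$(\ell-1)$-connected.\\
2. For $s\ge1$, we have $H^{a,q}(Y^{\wedge s})=0$ if $a>2q$ or $q\le3$.\\
3. The diagonal induces the zero map $H^{2m,m}(Y\wedge Y)\to H^{2m,m}(Y)$.\\
4. There is a class $\eta\in(\CK/\ell)^{6,4}(Y)$ such that $\omega:=\psi\partial_\ell\eta\in H^{2m,m}(Y)$ is non-zero.
\end{lem}

\begin{proof} The inclusions $L_n'\times L_n'\subset L_n\times L_n'\subset L_n\times L_n$ exhibit $Y$ as a cofiber extension of two spaces of the form $L_2\wedge\Th(N)$, with $N$ of rank $\ell$. Part (1) follows from Morel's unstable connectivity theorem \cite{MorelBook}; see also \cite[\S3]{ABH}.

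Write $u_i,v_i$ for the classes on the $i$th factor of $L_2\times L_n\times L_n$. The cohomology of $Y$ embeds in that of this product. It has a basis over $H^{*,*}(k)$ consisting of the monomials which involve $u_1$ or $v_1$ and are divisible by $v_2^\ell$ or $v_3^\ell$. This basis splits $H\wedge Y$, which gives (2). It also shows that $H^{2m,m}(Y\wedge Y)$ is spanned by external products of two monomials in the $v_i$, each divisible by $v_1$. As $v_1^2=0$, we have (3).

In $\CK/\ell$ we have $[\ell](t)=\pm\beta^{\ell-1}t^\ell$. By \eqref{eqn:Gysin}, the class $u$ therefore lifts to $(\CK/\ell)^{1,1}(L_r)$ for $r\le\ell$. Since $\CK/\ell\to H$ is multiplicative, the class $\delta(u_1u_2u_3)\in(\CK/\ell)^{6,4}$ vanishes on $L_2\wedge(L_n'\times L_n')_+$. It thus comes from a class $\eta$ on $Y$. Up to sign, $\omega$ maps to
\[
Q_2Q_1Q_0(u_1u_2u_3)=\pm v_1\bigl(v_2^\ell v_3^{\ell^2}-v_2^{\ell^2}v_3^\ell\bigr)\ne0.\qedhere
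\]
\end{proof}

To see that $\omega$ survives looping, we use Arone's model for the Goodwillie tower of $\Sigma^\infty\Omega^j$. Kuhn \cite{Kuhn} has applied this tower to related desuspension questions in topology.

\begin{thm}[\hbox{\cite{Arone}; see \cite[\S1]{AK}}]\label{thm:Arone} For $j\ge1$ and a pointed topological space $S$, there is a natural tower of spectra $P_r(S)$ under $\Sigma^\infty\Omega^jS$, starting with the evaluation map to $P_1(S)=\Sigma^{-j}\Sigma^\infty S$. The fiber of $P_s(S)\to P_{s-1}(S)$ is
\[
\bigl(C_{s+}\wedge(\Sigma^{-j}\Sigma^\infty S)^{\wedge s}\bigr)_{h\Sigma_s},
\]
where $C_s$ is the configuration space of $s$ ordered points in $\mathbb R^j$. If $S$ is $j$-connected, then $\Sigma^\infty\Omega^jS\to P_r(S)$ is $r$-connected.
\end{thm}

The space $C_s$ is equivariantly homotopy equivalent to a finite free $\Sigma_s$-complex of dimension $(s-1)(j-1)$ \cite{BZ}. For $C_2\simeq S^{j-1}$ we take one free cell in each dimension. Thus the fiber $R_r(S)$ of $P_r(S)\to P_1(S)$ has a natural finite filtration with layers
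\begin{equation}\label{eqn:Layers}
\Sigma^{-i}\Sigma^\infty S^{\wedge s},\qquad s\ge2,\quad i\ge j+s-1.
\end{equation}
For $r\ge2$ exactly one layer has $i=j+1$. It has $s=2$ and is a quotient of $R_r(S)$.

By a \emph{finite space} we mean the homotopy colimit in $\sH(k)$ of a diagram of smooth affine schemes indexed by a finite partially ordered set.

\begin{prop}\label{prop:Loop} For $0\le j\le\ell-1$, there is a finite space $Z$ and a class $\eta_Z\in(\CK/\ell)^{6-j,4}(Z)$ with $\psi\partial_\ell\eta_Z\notin Q_2Q_1H^{4-j,3}(Z)$.
\end{prop}

\begin{proof} Represent $Y$ by an $\A^1$-invariant Nisnevich sheaf of pointed spaces. For $j\ge1$, apply $P_r$ and $R_r$ sectionwise, with $r=2m+2$, and let $P$ and $R$ be the resulting objects of $\SH_{S^1}(k)$. For $j=0$, let $P=\Sigma^\infty Y$. By \eqref{eqn:Layers} and lemma~\ref{lem:Y}(2), $P$ is compact and $H^{*,3}(P)=0$.

We claim that $\omega$ has non-zero pull-back $\omega_P\in H^{2m-j,m}(P)$. We may assume $j\ge1$. The kernel of $H^{2m,m}(Y)\to H^{2m-j,m}(P)$ is the image of $H^{2m-j-1,m}(R)$. By lemma~\ref{lem:Y}(2), the layers with $i\ge j+2$ have no cohomology in this last bidegree. So the kernel is the image of a map $H^{2m,m}(Y\wedge Y)\to H^{2m,m}(Y)$, induced by a natural transformation $\Sigma^\infty S\to\Sigma^\infty S\wedge S$ on pointed spaces. By the Yoneda lemma such a transformation is determined by its value on $S^0$, and hence is an integer multiple of the diagonal. The claim follows from lemma~\ref{lem:Y}(3).

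The functors $P_r$ commute with filtered colimits, and so with taking stalks. Let $\tau:=\tau_{\le2m}$ be the truncation in $\SH_{S^1}(k)$. By lemma~\ref{lem:Y}(1), theorem~\ref{thm:Arone} and the stable connectivity theorem \cite{MorelConn}, the map $\tau\Sigma^\infty\Omega^jY\to\tau P$ is an isomorphism.

The space $\Omega^jY$ is the colimit of the smooth affine schemes mapping to it. The indexing $\infty$-category receives a cofinal map from a partially ordered set \cite[\S4.2.3]{Lurie}, which is the filtered union of its finite subsets. Thus $\Omega^jY$ is a filtered colimit of finite spaces. As $P$ is compact and $\tau$ commutes with filtered colimits, the composition
\[
P\to\tau P\cong\tau\Sigma^\infty\Omega^jY\to\tau\Sigma^\infty(\Omega^jY)_+
\]
factors through $\tau\Sigma^\infty Z_+$ for some finite space $Z\to\Omega^jY$. Let $\eta_Z$ be the restriction of $\Omega^j\eta$ to $Z$.

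For $a\le2m$, the $S^1$-spectrum representing $H^{a,q}$ is $2m$-truncated, by the Beilinson-Lichtenbaum theorem. In this range we therefore obtain maps $H^{a,q}(Z)\to H^{a,q}(P)$ which commute with stable operations. They send $\psi\partial_\ell\eta_Z$ to $\pm\omega_P\ne0$. They send $Q_2Q_1H^{4-j,3}(Z)$ to zero, since $H^{*,3}(P)=0$.
\end{proof}

\begin{prop}\label{prop:Rigid} Let $Z$ be a finite space and let $a\le6$. Every class in $(\CK/\ell)^{a,4}(Z)$ is a pull-back by some morphism $Z\to X$ in $\sH(k)$, with $X$ smooth and affine.
\end{prop}

\begin{proof} Write $Z=\hocolim_{i\in I}U_i$. We construct inductively a diagram $V_i=U_i\times\A^{r_i}$ over $(U_i)$. For a downward closed subset $I'\subset I$, let $S_{I'}$ be the colimit of the $V_i$, $i\in I'$, in affine schemes. We choose $V_i$ so that $S_{<i}\to U_i$ factors through a closed immersion $S_{<i}\to V_i$.

If $i$ is minimal outside $I'$, then $S_{I'\cup\{i\}}$ is obtained by gluing $S_{I'}$ and $V_i$ along $S_{<i}$. By induction, all the $S_{I'}$ are of finite type and all the maps between them are closed immersions, so the construction can proceed. Put $S=S_I$.

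Non-connective $K$-theory mod $\ell$ satisfies Mayer-Vietoris for closed covers \cite{Weibel}, as does \'etale cohomology with coefficients in $\mu_\ell^{\otimes q}$. If $E$ is either theory, the same induction gives
\[
E(S)\cong\holim_iE(V_i)\cong E(Z).
\]
Embed $S$ in an affine space, and let $X_\lambda$ run over its affine \'etale neighborhoods. These are smooth, they receive compatible maps from $Z\cong\hocolim_iV_i$, and their limit is the henselization along $S$. For any theory $E$, let $C(E)$ be the cofiber of
\[
\hocolim_\lambda E(X_\lambda)\to E(Z).
\]

By Gabber's theorems, restriction to the closed subscheme of a henselian pair is an isomorphism on $K_i(-;\Z/\ell)$ for $i\ge1$ \cite{GabberK}, and on torsion \'etale cohomology in all degrees \cite{GabberEt}. The first statement gives $\pi_iC(f_0\sK/\ell)=0$ for $i\ge2$.

By the Beilinson-Lichtenbaum theorem, the map from $s_q\sK/\ell=\Sigma^{2q,q}H$ to its \'etale version has a cofiber with no homotopy in degrees $\ge q$, on every smooth scheme. This property passes to homotopy limits, so it holds on $Z$ as well. Gabber's second statement now gives $\pi_iC(s_q\sK/\ell)=0$ for $i\ge q$. From the exact sequences
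\[
\pi_{i+1}C(s_q\sK/\ell)\to\pi_iC(f_{q+1}\sK/\ell)\to\pi_iC(f_q\sK/\ell),\qquad0\le q\le3,
\]
we find that $\pi_iC(f_4\sK/\ell)=0$ for $i\ge2$. As $\pi_i(f_4\sK/\ell)=(\CK/\ell)^{8-i,4}$, this is the required surjectivity.
\end{proof}

\begin{cor}\label{cor:Example} For $1\le c\le\ell$, there is a smooth affine $k$-scheme $X$ and a class $x\in\CK^{8-c,4}(X)$ with $\ell x=0$ and $\psi(x)\notin Q_2Q_1H^{5-c,3}(X)$.
\end{cor}

\begin{proof} Take $j=c-1$ in proposition~\ref{prop:Loop}, extend $\eta_Z$ to a class $\eta_X$ by proposition~\ref{prop:Rigid}, and put $x=\partial_\ell\eta_X$.
\end{proof}

\section{The exact range}

By \eqref{eqn:Vanish}, the class $x$ does not lift to $\MGL$. To obtain an element of the kernel as well, we multiply by a lens space, as Totaro \cite{Totaro} does for the map from complex cobordism to ordinary cohomology.

\begin{prop}\label{prop:Kernel} Let $k$, $X$ and $x$ be as in corollary~\ref{cor:Example}, let $a=8-c$ and let $n>\ell^3$. Then $\theta^{a+2,5}$ is not injective for $X\times L_n$.
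\end{prop}

\begin{proof} We begin with an observation. Write a class $\gamma\in H^{a',q'}(X\times L_n)$ as $\sum_r(\gamma_ru+\gamma_r')v^r$, with coefficients in $H^{*,*}(X)$. For $i\le3$, the coefficient of $v^{\ell^i}$ in $Q_i\gamma$ is $\pm\gamma_0+Q_i\gamma'_{\ell^i}$. As $\res(\gamma)=\pm\gamma_0$, we have
\begin{equation}\label{eqn:Res}
Q_i\gamma=0\ \Longrightarrow\ \res(\gamma)\in Q_iH^{a'-2\ell^i,\,q'-\ell^i}(X).
\end{equation}

Since $\ell x=0$, the class $x\cdot[\ell](t)\in\CK^{a+2,5}(X\times\P^{n-1})$ is the product of $\beta x$ with an element of $\Z[\beta][t]$. The $\ell$-torsion class $\beta x$ has weight 3, so it lifts to $\MGL$ by the $\ell$-local case of theorem~\ref{thm:Positive}. Hence $x\cdot[\ell](t)=\theta(G')$ for some $G'$. Let $G$ be the pull-back of $G'$ to $X\times L_n$. Then $\theta(G)=0$, and we show that $G\notin J\cdot\MGL^{*,*}(X\times L_n)$.

Form the triangle
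\[
\sJ\to\MGL\xrightarrow{\theta}\CK\xrightarrow{\partial}\Sigma^{1,0}\sJ.
\]
Evaluating it on the smash product of $X_+$ with \eqref{eqn:Cofib} gives a $3\times3$ diagram of fiber sequences. Let $\tilde x$ be the product of $x$ with the Thom class of $\sO(-\ell)$. The classes $G'$ and $\tilde x$ have the same image in $\CK^{a+2,5}(X\times\P^{n-1})$. They therefore determine a lifting $\tilde G\in\sJ^{a+2,5}(X\times L_n)$ of $G$ whose boundary on the Thom space is $\pm\partial\tilde x$. In particular, $\res(\tilde G)=\pm\partial x$.

Suppose that $G=\sum_{i\ge2}x_iG_i$. For $i\ge2$, multiplication by $x_i$ lifts to a map $\chi_i:\Sigma^{2i,i}\MGL\to\sJ$. Thus
\[
\tilde G=\sum_i\chi_i(G_i)+\partial y
\]
for some $y\in\CK^{a+1,5}(X\times L_n)$. By \eqref{eqn:Vanish} we may write $\psi=\psi'\partial$, with $\psi':\sJ\to\Sigma^{2m-8,m-4}H$. Applying $\psi'$ and $\res$, we find
\[
\pm\psi(x)=\res(\gamma)\pm Q_2\res(\rho y),\qquad\gamma:=\sum_i\psi'\chi_i(G_i).
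\]
By lemma~\ref{lem:Odd} we have $Q_3\psi'\chi_i=0$, so $Q_3\gamma=0$. As $\gamma$ has weight $m+1<\ell^3$, \eqref{eqn:Res} gives $\res(\gamma)=0$. The class $\rho y$ has bidegree $(a+2\ell-3,\ell+3)$ and is killed by $Q_1$. So \eqref{eqn:Res} gives $\res(\rho y)\in Q_1H^{a-3,3}(X)$. Hence $\psi(x)\in Q_2Q_1H^{5-c,3}(X)$, contrary to the choice of $x$.
\end{proof}

\begin{thm}\label{thm:Main} Let $k$ be a field and let $a,q$ be integers.\\
1. If $a\ge2q$ or $q\le3$, then $\theta^{a,q}$ is an isomorphism for every $M\in\Sm/k$ and every closed $X\subset M$. Otherwise, it fails to be surjective for some smooth affine $M=X$.\\
2. If $a\ge2q$ or $q\le4$, then $\theta^{a,q}$ is injective for every $M\in\Sm/k$ and every closed $X\subset M$. Otherwise, it fails to be injective for some smooth affine $M=X$.
\end{thm}

\begin{proof} The positive statements are theorem~\ref{thm:Positive}. Suppose that $c:=2q-a\ge1$, and choose a prime $\ell\ge\max(5,c)$ which is invertible in $k$. Let $k_1$ be the algebraic closure of the prime field in $\bar k$.

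Over $k_1$, corollary~\ref{cor:Example} and \eqref{eqn:Vanish} give a non-zero element in the cokernel of $\theta^{8-c,4}$. Proposition~\ref{prop:Kernel} gives one in the kernel of $\theta^{10-c,5}$. These remain non-zero over $\bar k$, since $\bar k$ is a filtered colimit of smooth $k_1$-algebras, each having a rational point. The examples are defined over a finite extension $k_2$ of the prime field. They thus give examples over the compositum $kk_2$, which is finite and separable over $k$, and hence examples in $\Sm/k$.

By the projective bundle formula, $\theta^{a',q'}$ for $M$ is a direct summand of $\theta^{a'+2r,q'+r}$ for $M\times\P^r$. This gives examples with the same $c$ in all higher weights, and Jouanolou's trick makes them affine.
\end{proof}

Quillen \cite{Quillen} showed that the complex cobordism of a finite complex is generated over $\L$ in non-negative degrees. For the cohomological degree, this has no motivic analog.

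\begin{cor} Let $k$ be algebraically closed and let $a\le5$. There is a smooth affine $k$-scheme $X$ and a class $g\in\MGL^{a,3}(X)$ which maps to zero in $H\Z^{a,3}(X)$ and does not lie in $\L^{<0}\cdot\MGL^{*,*}(X)$.
\end{cor}

\begin{proof} Take $X$ and $x$ as in corollary~\ref{cor:Example}, with $c=6-a$ and $\ell$ large. By theorem~\ref{thm:Positive} we have $\beta x=\theta(g)$ for some $g$, which then maps to zero in $H\Z^{a,3}(X)$. Suppose that $g=\sum_{i\ge1}x_ig_i$. Then $\beta(x-\theta g_1)=0$, so $x-\theta g_1=\delta z$ for some $z\in H\Z^{5-c,3}(X)$. Applying $\psi$ gives $\psi(x)=Q_2Q_1z$, a contradiction.
\end{proof}

\begin{rem} The prime $\ell$ in our examples grows with $c=2q-a$. We have not determined the exact range after localization at one fixed prime.
\end{rem}

\end{document}
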